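\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Half}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\di}{\,d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Existence of the radial SLE Green's function]
{A short proof of the existence of the Green's function for radial SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alberts, Kozdron, and Lawler showed that radial SLE$_\kappa$, $\kappa<8$, has a Green's function, and expressed it through the path conditioned to visit a point. We derive their theorem from It\^o's formula for the powers of three elementary functions. The proof uses no comparison with chordal SLE, no boundary intersection or harmonic measure estimates, and no transition densities.
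\end{abstract}

\subjclass[2020]{60J67, 82B31}

\maketitle

\section{Introduction}

The Schramm-Loewner evolution SLE$_\kappa$, defined in~\cite{Sch00}, describes the scaling limits of curves in many critical planar lattice models. For $0<\kappa<8$ its trace has dimension $d=1+\kappa/8$; see~\cite{RS,Bef}. The chance that the trace comes within $\eps$ of a given interior point is of order $\eps^{2-d}$, and the Green's function is the coefficient of this power. As is common, we measure closeness by conformal radius.

This paper concerns radial SLE$_\kappa$, which runs from a boundary point to an interior point. Alberts, Kozdron, and Lawler~\cite{AKL} proved that its Green's function exists and equals an explicit function times an expectation with respect to a conditioned process. Their proof compares radial and chordal SLE once the curve is near the marked point. Justifying the comparison takes the sharp chordal estimate, a radial boundary estimate from~\cite{Cont}, the Beurling and Koebe estimates, and an induction over the successive returns of the curve to the point. A separate excursion argument shows that the expectation in the formula is finite.

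We prove the same theorem, for all $0<\kappa<8$ and with the same constant, without these ingredients. We keep the setting of~\cite{AKL}, namely the cylinder coordinates, the local martingale, and the change of measure. After that, all that is needed is two explicit supermartingales and a linear recursion for moments.

The paper is organized as follows. Section~\ref{SectGF} recalls the chordal result, discusses earlier work, and defines the radial Green's function. Section~\ref{SectCyl} contains the It\^o calculations and the construction of the conditioned process, and ends with the statement of the main result, Theorem~\ref{main}. The theorem is proved in Section~\ref{SectProof}.

\section{Chordal and radial Green's functions}\label{SectGF}

Throughout, $0<\kappa<8$ and
\[
a=\frac2\kappa,\qquad \alpha=4a-1>0,\qquad
\beta=\frac{(2a-1)(4a-1)}2,\qquad
c^*=2\left[\int_0^\pi\sin^{4a}\theta\di\theta\right]^{-1}.
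\]
We will use that
\begin{equation}\label{constants}
2a(2-d)=\frac\alpha2,\qquad \beta=\frac{\alpha(\alpha-1)}4\ge-\frac1{16}.
\end{equation}
We write $\Upsilon_D(w)$ for half the conformal radius, seen from $w$, of the component of $D$ that contains $w$, with $\Upsilon_D(w)=0$ if $w\notin D$. Thus $\Upsilon_\Disk(w)=(1-|w|^2)/2$ in the unit disk $\Disk$.

\subsection{The chordal case}\label{SectChordal}

This subsection is background and is not used in the proof. If $\gamma$ is chordal SLE$_\kappa$ from $0$ to $\infty$ in the upper half plane $\Half$, then
\[
\lim_{\eps\downarrow0}\eps^{d-2}\,\Pr\{\Upsilon_{\Half\setminus\gamma}(z)\le\eps\}
=c^*\,(\Im z)^{d-2}\sin^{\alpha}(\arg z).
\]
The function on the right was found by Rohde and Schramm~\cite{RS}. The limit is due to Lawler~\cite{ParkCity}; see also~\cite{LZ,LW}. One weights the path by the associated local martingale and uses the logarithm of the conformal radius at $z$ as the clock. The argument of the image of $z$ then solves $d\Theta_s=2a\cot\Theta_s\di s+dW_s$, and the limit comes from the convergence of this radial Bessel process to its invariant density $\frac12c^*\sin^{4a}\theta$.

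We use the same clock. In the radial case there is no autonomous angle, and we follow moments instead. The model for this step is the classical fact that the radial Bessel generator preserves polynomials in $\cos\theta$, which Zhan~\cite[Appendix~B]{Tip} used to compute transition densities. Moment recursions from It\^o's formula also appear in work of Kemppainen~\cite{Kem} on a different SLE problem.

\subsection{The radial case}

Let $B_t$ be a standard Brownian motion and let $g_t$ solve
\[
\partial_tg_t(w)=2a\,g_t(w)\,\frac{e^{-2iB_t}+g_t(w)}{e^{-2iB_t}-g_t(w)},\qquad g_0(w)=w\in\Disk .
\]
Let $T=T(w)\le\infty$ be the lifetime of the solution in $\Disk$. Then $g_t$ maps $D_t=\{w:T(w)>t\}$ conformally onto $\Disk$, with $g_t(0)=0$ and $g_t'(0)=e^{2at}$. Radial SLE$_\kappa$ from $1$ to $0$ is the continuous curve $\gamma$, with $\gamma(t)\in\partial D_t$, such that $D_t$ is the component of $\Disk\setminus\gamma[0,t]$ containing $0$; see~\cite{RS} and~\cite[Chapter~6]{Book}. Write $\gamma_\infty$ for the closure of $\gamma[0,\infty)$. The \emph{Green's function} at $w\in\Disk\setminus\{0\}$ is defined by
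\begin{equation}\label{defG}
c^*\,G_\Disk(w;1)=\lim_{\eps\downarrow0}\eps^{d-2}\,\Pr\{\Upsilon_{\Disk\setminus\gamma_\infty}(w)\le\eps\},
\end{equation}
provided the limit exists. By conformal invariance, existence in $\Disk$ implies existence in any proper simply connected domain. If $f$ maps that domain onto $\Disk$ and takes the two ends of the curve to $1$ and $0$, the Green's function is $|f'(w)|^{2-d}G_\Disk(f(w);1)$.

The curve enters our argument only through the standard identity
\begin{equation}\label{kernel}
\Upsilon_{\Disk\setminus\gamma_\infty}(w)=\lim_{t\uparrow T}\Upsilon_{D_t}(w).
\end{equation}
To check it, let $U$ be the component containing $w$ of the interior of $\bigcap_{t<T}D_t$, or the empty set if there is none. By Carath\'eodory's kernel theorem the limit is $\Upsilon_U(w)$. The component of $w$ in $\Disk\setminus\gamma_\infty$ lies in $D_t$ for all $t<T$, and hence in $U$. Conversely, the open set $U$ misses the closure of $\gamma[0,T)$. If $T<\infty$, then $w\notin D_T$, so the connected open set $U$ also misses $\overline{D_T}$, which contains the rest of $\gamma_\infty$. The two components are therefore equal.

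\section{The Loewner flow in the cylinder $\Half^*$}\label{SectCyl}

Let $\Half^*=\Half/\pi\mathbb Z$, which we identify with $\Disk\setminus\{0\}$ by $w=e^{2iz}$. For $z=x+iy\in\Half^*$ define real functions $R,u,v,\Lambda$ by
\[
R=|\sin z|,\qquad \cot z=v-iu,\qquad \Lambda=uR=\frac{\sinh y\cosh y}{|\sin z|}.
\]
Since $R^2=\sin^2x+\sinh^2y$, we have
\begin{equation}\label{range}
\sinh y\le R\le\cosh y,\qquad \sinh y\le\Lambda\le\cosh y .
\end{equation}
Since $|\sin z|^2+|\cos z|^2=\cosh 2y=1+2\sinh^2y$, we have $1+u^2+v^2=R^{-2}\cosh2y$, and so
\begin{equation}\label{key}
\frac{u^2}{\Lambda^2}=\frac1{R^2}\le 1+u^2+v^2\le\frac{u^2}{\Lambda^2}+2 .
\end{equation}
Differentiation gives
\begin{equation}\label{derivs}
\begin{gathered}
\partial_x\log R=v,\qquad \partial_y\log R=u,\qquad
\partial_xv=-\Re\csc^2z=u^2-v^2-1,\\
u\,\partial_y\log(\sinh y\cosh y)=R^{-2}\cosh 2y=1+u^2+v^2 .
\end{gathered}
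\end{equation}
For real $b$, let
\[
L_b=\tfrac12\partial_x^2+b\,v\,\partial_x-a\,u\,\partial_y .
\]
We will need $b=a$ for SLE and $b=1-3a$ for the conditioned process. All of our drift computations are cases of the next lemma.

\begin{lemma}\label{LemIto}
For all real $b$ and $k$,
\begin{align}
L_bR^k&=\tfrac k2R^k\left[(k-1+2b)\,v^2+(1-2a)\,u^2-1\right],\label{LR}\\
L_b\Lambda^k&=\tfrac k2\Lambda^k\left[(k+1-2a-2b)\,v^2-u^2+1-2a\right].\label{LLambda}
\end{align}
If $0<k\le2$, then also
\begin{equation}\label{Lsinh}
L_b\sinh^ky\le-ak\max\{R^ku^2,\Lambda^k\}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{derivs},
\[
L_bR^k=kR^k\left[\tfrac12(kv^2+\partial_xv)+bv^2-au^2\right].
\]
Also by~\eqref{derivs}, $\partial_x\log\Lambda=-v$ and $u\,\partial_y\log\Lambda=1+v^2$, so
\[
L_b\Lambda^k=k\Lambda^k\left[\tfrac12(kv^2-\partial_xv)-bv^2-a(1+v^2)\right].
\]
Substituting for $\partial_xv$ gives~\eqref{LR} and~\eqref{LLambda}. Finally, $L_b\sinh^ky=-ak\Lambda^2\sinh^{k-2}y$, and for $k\le2$ we have $\sinh^{k-2}y\ge\max\{R^{k-2},\Lambda^{k-2}\}$ by~\eqref{range}.
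\end{proof}

Now fix $z=x+iy\in\Half^*$, let $T=T(e^{2iz})$, and write $g_t(e^{2iz})=e^{2ih_t(z)}$ with $h_0(z)=z$. The Loewner equation reads $\partial_th_t=a\cot(h_t+B_t)$. Put
\[
Z_t=X_t+iY_t=h_t(z)+B_t,\qquad t<T,
\]
and write $R_t,u_t,v_t,\Lambda_t$ for the values of our functions at $Z_t$. Then
\begin{equation}\label{SDE}
dX_t=a\,v_t\di t+dB_t,\qquad \partial_tY_t=-a\,u_t ,
\end{equation}
so $Z$ has generator $L_a$. The process $Y_t$ decreases, and hence $R_t,\Lambda_t\le\cosh y$. The second equation can be rewritten as
\begin{equation}\label{tanh}
\partial_t\log\tanh Y_t=-aR_t^{-2}.
\end{equation}
It follows that each of the stopping times $T_n=\inf\{t:Y_t=y/n\}$ is bounded by a constant. They increase to $T$, and $Y_t\to0$ as $t\uparrow T$. Up to time $T_n$ the process stays in a compact subset of $\Half^*$, so every local martingale below is a martingale when stopped at $T_n$.

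Half the conformal radius, measured in the coordinate $z$, is
\[
\Upsilon_t=\frac{\Upsilon_{D_t}(e^{2iz})}{2e^{-2y}}=\frac{\sinh Y_t\cosh Y_t}{|h_t'(z)|},\qquad t<T,
\]
and we likewise set $\Upsilon_\infty(z)=\Upsilon_{\Disk\setminus\gamma_\infty}(e^{2iz})/(2e^{-2y})$. From $\partial_t\log|h_t'(z)|=-a\Re\csc^2Z_t$ and~\eqref{derivs} we get $\partial_t\log\Upsilon_t=-2au_t^2$. Together with~\eqref{kernel}, this gives
\begin{equation}\label{sigma}
\Upsilon_\infty(z)=\Upsilon_0\,e^{-2a\sigma},\qquad\text{where}\quad\sigma=\int_0^Tu_t^2\di t .
\end{equation}

Taking $b=a$ and $k=\alpha$ in~\eqref{LLambda} yields $L_a\Lambda^\alpha=-(\frac\alpha2u^2+\beta)\Lambda^\alpha$. By~\eqref{constants}, it follows that
\[
N_t=e^{\beta t}\,\Upsilon_t^{d-2}\Lambda_t^\alpha
\qquad\text{satisfies}\qquad dN_t=-\alpha\,v_t\,N_t\di B_t .
\]
This is the local martingale of~\cite[Lemma~4.1]{AKL}; see also~\cite{KM}. Radial SLE \emph{conditioned to go through $z$} is the measure $\Pr^*$ obtained by weighting by $N$. That is, $\Pr^*$ is the law, up to the time $T=\lim T_n$, of the solution of
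\[
dX_t=(1-3a)\,v_t\di t+dW_t,\qquad\partial_tY_t=-a\,u_t,\qquad Z_0=z,
\]
where $W$ is a standard Brownian motion. Its generator is $L_{1-3a}$, and~\eqref{SDE} holds with $dB_t=-\alpha v_t\di t+dW_t$. Let $\F_t$ be the filtration of $Z$. Girsanov's theorem gives $d\Pr^*/d\Pr=N_{T_n}/N_0$ on $\F_{T_n}$. If $\tau$ is a stopping time and $\xi\ge0$ is $\F_\tau$-measurable, we apply this on $\{\tau<T_n\}$ and let $n\to\infty$ to obtain
\begin{equation}\label{girsanov}
\E[\xi;\,\tau<T]=N_0\,\E^*[\xi/N_\tau;\,\tau<T].
\end{equation}
As in~\cite{AKL}, define
\[
\Phi(z)=\E^*[e^{-\beta T}]=\E^*[g_T'(0)^q],\qquad q=\frac{(4-\kappa)(\kappa-8)}{8\kappa}.
\]
When $\kappa>4$ we have $\beta<0$, so finiteness of $\Phi$ has to be proved.

\begin{lemma}\label{LemPhi}
There exists $c=c(\kappa)<\infty$ such that for all $z\in\Half^*$,
\begin{equation}\label{expmoment}
\E^*[e^{T/16}]\le1+c\,|\sin z|^{1/2}.
\end{equation}
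In particular, $0<\Phi(z)<\infty$, and $\Phi(z)\to1$ as $z\to0$. Moreover, $\Pr^*$-almost surely, $\sigma=\infty$ and $Z_t\to0$ modulo $\pi$ as $t\uparrow T$.
\end{lemma}

\begin{proof}
Let $F=R^{1/2}+\sinh^{1/2}y$, so that $F\le2R^{1/2}$. Adding~\eqref{LR} and~\eqref{Lsinh} with $k=1/2$ gives
\[
L_{1-3a}F\le-\tfrac14R^{1/2}\left[\tfrac32\alpha v^2+\alpha u^2+1\right].
\]
By~\eqref{key}, $1+u^2+v^2\ge\max\{1,R^{-2}\}\ge R^{-1/2}$. Hence, with $c_0=\min\{1,2\alpha\}/8$,
\[
L_{1-3a}F+\tfrac1{16}F\le-c_0R^{1/2}(1+u^2+v^2)\le-c_0 .
\]
Therefore
\begin{equation}\label{supermg}
e^{t/16}F(Z_t)+16c_0\,(e^{t/16}-1),\qquad t<T,
\end{equation}
is a nonnegative local supermartingale under $\Pr^*$. Stopping at $T_n$ and letting $n\to\infty$ proves~\eqref{expmoment}. In particular $T<\infty$ almost surely. The assertions about $\Phi$ follow because $|e^{-\beta T}-1|\le16|\beta|(e^{T/16}-1)$ by~\eqref{constants}.

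The process~\eqref{supermg} has a limit as $t\uparrow T$, and so $R_t$ has one too. By~\eqref{tanh}, $\int_0^TR_t^{-2}\di t=\infty$. As $T$ is finite, the limit of $R_t=|\sin Z_t|$ must be $0$.

By~\eqref{key} we also have $\int_0^T(u_t^2+v_t^2)\di t=\infty$. So on the event $\{\sigma<\infty\}$ we have $\int_0^Tv_t^2\di t=\infty$, and the law of large numbers for continuous local martingales gives
\[
\log\frac{N_t}{N_0}=-\alpha\int_0^tv_r\di W_r+\frac{\alpha^2}2\int_0^tv_r^2\di r\longrightarrow\infty
\qquad\text{as }t\uparrow T.
\]
But on the same event $N_t\le e^{|\beta|T+\alpha\sigma/2}\,\Upsilon_0^{d-2}\cosh^\alpha y$ stays bounded. Hence $\Pr^*\{\sigma<\infty\}=0$.
\end{proof}

The lemma shows in particular that under $\Pr^*$ the lifetime $T$ is the time at which $Z$ reaches $0$, which is the definition used in~\cite{AKL}. We can now state their theorem~\cite[Theorem~4.3]{AKL}.

\begin{theorem}\label{main}
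Let $0<\kappa<8$. For every $z=x+iy\in\Half^*$,
\[
\lim_{\eps\downarrow0}\eps^{d-2}\,\Pr\{\Upsilon_\infty(z)\le\eps\}=c^*\,G(z),
\qquad G(z)=H(z)\,\Phi(z),
\]
where $\Phi(z)=\E^*[e^{-\beta T}]$ and
\[
H(z)=[\sinh y\cosh y]^{d-2}\Lambda(z)^{\alpha}
=|\sin z|^{\alpha-2(2-d)}\,u(z)^{\alpha-(2-d)}.
\]
If $\kappa=4$, then $\beta=0$ and $G=H$.
\end{theorem}

Equivalently, the limit~\eqref{defG} exists and $G_\Disk(e^{2iz};1)=(2e^{-2y})^{d-2}G(z)$.

\begin{remark}
The exponents of $|\sin z|$ and $u$ are called $p$ and $\zeta$ in~\cite{AKL}. In the arXiv version their values are interchanged, by a misprint, in the statement of the theorem. The values above are those of Lemma~4.1 and Section~2.2 of that paper.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{SectProof}

Fix $z=x+iy$. Constants in this section may depend on $z$ and $\kappa$. For $s\ge0$ let
\[
\tau_s=\inf\left\{t<T:\int_0^tu_r^2\di r=s\right\},\qquad
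\psi(s)=e^{\alpha s/2}\Lambda_0^{-\alpha}\,\Pr\{\sigma>s\}.
\]
Since $u>0$, we have $\{\tau_s<T\}=\{\sigma>s\}$. By Lemma~\ref{LemPhi}, $\Pr^*$-almost surely $s\mapsto\tau_s$ is an increasing homeomorphism of $[0,\infty)$ onto $[0,T)$.

If $\eps=\Upsilon_0e^{-2as}$, then~\eqref{constants} and~\eqref{sigma} show that $\eps^{d-2}\,\Pr\{\Upsilon_\infty(z)<\eps\}=H(z)\psi(s)$. The strict inequality does not affect the limit, because $\{\Upsilon_\infty\le\eps\}$ lies between $\{\Upsilon_\infty<\eps\}$ and $\{\Upsilon_\infty<r\eps\}$ for every $r>1$. So it suffices to prove
\begin{equation}\label{goal}
\lim_{s\to\infty}\psi(s)=c^*\,\Phi(z).
\end{equation}
As in~\cite{AKL}, we start from~\eqref{girsanov}, which gives, for every $\eta\ge0$,
\begin{equation}\label{tilt}
e^{\alpha s/2}\Lambda_0^{-\alpha}\,\Pr\{\sigma>s,\ \Lambda_{\tau_s}>\eta\}
=\E^*\left[e^{-\beta\tau_s}\Lambda_{\tau_s}^{-\alpha};\ \Lambda_{\tau_s}>\eta\right].
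\end{equation}
For $\eta=0$ both sides equal $\psi(s)$.

We use two facts, which are proved in Section~\ref{SectLemmas}. Lemma~\ref{LemMoments} says that for every continuous $f$ on $[0,\cosh y]$,
\begin{equation}\label{weak}
\lim_{s\to\infty}\E^*\left[e^{-\beta\tau_s}f(\Lambda_{\tau_s})\right]
=\Phi(z)\,\frac{c^*}2\int_0^\pi f(\sin\theta)\sin^{\alpha+1}\theta\di\theta .
\end{equation}
Lemma~\ref{LemSmall} says that for every $\delta>0$ there exists $\eta>0$ such that for all $s\ge 0$,
\begin{equation}\label{small}
\Pr\{\sigma>s+\delta,\ \Lambda_{\tau_s}\le\eta\}\le\delta\,\Pr\{\sigma>s\}.
\end{equation}
If we could take $f(\lambda)=\lambda^{-\alpha}$ in~\eqref{weak}, we would have~\eqref{goal}. The role of~\eqref{small} is to deal with the singularity at $0$.

For $\eta>0$ let
\[
\psi_\eta(s)=\E^*\left[e^{-\beta\tau_s}(\Lambda_{\tau_s}\vee\eta)^{-\alpha}\right].
\]
This function is bounded by $\eta^{-\alpha}\E^*[e^{T/16}]$. By~\eqref{weak} it has a limit $\ell_\eta$ as $s\to\infty$, and
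\[
\ell_\eta\uparrow\Phi(z)\,\frac{c^*}2\int_0^\pi\sin\theta\di\theta=c^*\,\Phi(z)\qquad\text{as }\eta\downarrow0 .
\]
Since $\psi\ge\psi_\eta$, we get $\liminf_{s\to\infty}\psi(s)\ge c^*\Phi(z)$.

For the upper bound, take $\delta>0$ with $\delta e^{\alpha\delta/2}<1$ and choose $\eta$ as in~\eqref{small}. Then
\[
\Pr\{\sigma>s+\delta\}\le\Pr\{\sigma>s,\ \Lambda_{\tau_s}>\eta\}+\delta\,\Pr\{\sigma>s\},
\]
and~\eqref{tilt} turns this into
\begin{equation}\label{absorb}
\psi(s+\delta)\le e^{\alpha\delta/2}\left[\psi_\eta(s)+\delta\,\psi(s)\right].
\end{equation}
The function $\psi$ is bounded on $[0,\delta]$, so iterating~\eqref{absorb} shows that it is bounded on $[0,\infty)$. We may therefore take upper limits in~\eqref{absorb} and rearrange:
\[
\limsup_{s\to\infty}\psi(s)\le\frac{e^{\alpha\delta/2}\,\ell_\eta}{1-\delta e^{\alpha\delta/2}}
\le\frac{e^{\alpha\delta/2}}{1-\delta e^{\alpha\delta/2}}\;c^*\,\Phi(z).
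\]
Letting $\delta\downarrow0$ gives~\eqref{goal}, and with it the theorem. \qed

\subsection{Two lemmas about $\Lambda$}\label{SectLemmas}

It remains to establish~\eqref{weak} and~\eqref{small}.

\begin{lemma}\label{LemMoments}
The limit~\eqref{weak} holds for every continuous $f$ on $[0,\cosh y]$.
\end{lemma}

\begin{proof}
For $k=0,2,4,\ldots$ let $m_k(s)=\E^*[e^{-\beta\tau_s}\Lambda_{\tau_s}^k]$. For $t<T$ we have $e^{-\beta t}\le e^{T/16}$, which is integrable by Lemma~\ref{LemPhi}. By dominated convergence, each $m_k$ is continuous and $m_0(s)\to\Phi(z)$. We will show by induction that the limits $m_k(\infty)$ exist and satisfy
\begin{equation}\label{wallis}
m_k(\infty)=\frac{k+\alpha}{k+\alpha+1}\,m_{k-2}(\infty),\qquad k\ge2 .
\end{equation}
The integrals $\frac12c^*\int_0^\pi\sin^{k+\alpha+1}\theta\di\theta$ obey the same recursion and equal $1$ for $k=0$. So~\eqref{wallis} gives~\eqref{weak} for even polynomials, and the lemma follows because these are dense in $C[0,\cosh y]$.

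Let $k\ge2$, and put $\mu=k(k+\alpha)/2$ and $\nu=k(k+\alpha+1)/2$. By~\eqref{LLambda},
\[
L_{1-3a}\Lambda^k=\tfrac k2\Lambda^k\left[(k+\alpha)\,v^2-u^2+1-2a\right].
\]
By~\eqref{key}, $v^2$ differs from $(\Lambda^{-2}-1)u^2$ by at most $1$. Since $\Lambda_t\le\cosh y$, It\^o's formula gives
\[
d\left(e^{-\beta t}\Lambda_t^k\right)
=e^{-\beta t}\left(\mu\Lambda_t^{k-2}-\nu\Lambda_t^k\right)u_t^2\di t+e^{-\beta t}J_t\di t+dM_t ,
\]
where $M$ is a $\Pr^*$-local martingale with $M_0=0$ and $|J_t|$ is bounded by a deterministic constant. Solving this equation for $M$, we see that $|M_t|\le C_k(1+s)e^{T/16}$ for $t\le\tau_s$. Hence $\E^*[M_{\tau_s}]=\lim_n\E^*[M_{\tau_s\wedge T_n}]=0$. Now integrate up to $\tau_s$, substitute $t=\tau_r$ in the first term so that $u_t^2\di t=dr$, and take expectations. The result is
\[
m_k(s)=\int_0^s\left[\mu\,m_{k-2}(r)-\nu\,m_k(r)\right]\di r+I(s),
\]
where
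\[
I(s)=\Lambda_0^k+\E^*\left[\int_0^{\tau_s}e^{-\beta t}J_t\di t\right].
\]
The error $J_t$ is integrated in the original time, which ends at $T$. So, by dominated convergence again, $I$ is continuous and has a finite limit $I(\infty)$. The function $\chi=m_k-I$ solves
\[
\chi'+\nu\chi=\mu\,m_{k-2}-\nu I .
\]
The right side converges by the induction hypothesis, and $\nu>0$. Therefore $\chi(s)\to(\mu/\nu)\,m_{k-2}(\infty)-I(\infty)$, which is~\eqref{wallis}.
\end{proof}

\begin{lemma}\label{LemSmall}
Let $k=\min\{\alpha/2,1\}$. For every $z=x+iy\in\Half^*$,
\begin{equation}\label{meansigma}
\E[\sigma]\le4k^{-2}(\cosh y)^{2-k}\Lambda(z)^k .
\end{equation}
Consequently, for every $\delta>0$ there exists $\eta>0$ such that~\eqref{small} holds for all $s\ge0$.
\end{lemma}

\begin{proof}
Consider the function $V=\Lambda^k+\sinh^ky$ on $\Half^*$, which satisfies $0\le V\le2\Lambda^k$. Adding~\eqref{LLambda} and~\eqref{Lsinh}, and then using~\eqref{key}, we find
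\begin{align*}
L_aV&\le-\tfrac k2\Lambda^k\left[(\alpha-k)\,v^2+u^2+\alpha\right]\\
&\le-\tfrac{k^2}2\Lambda^k(1+u^2+v^2)\le-\tfrac{k^2}2\Lambda^{k-2}u^2 .
\end{align*}
Since $\Lambda_t\le\cosh y$, stopping $V(Z_t)$ at $T_n$ gives
\[
\tfrac{k^2}2(\cosh y)^{k-2}\,\E\left[\int_0^{T_n}u_t^2\di t\right]\le V(z)\le2\Lambda(z)^k ,
\]
and~\eqref{meansigma} follows on letting $n\to\infty$.

On the event $\{\sigma>s\}=\{\tau_s<T\}$, apply~\eqref{meansigma} to the diffusion started from $Z_{\tau_s}$, recalling that $Y_{\tau_s}\le y$. The strong Markov property and Markov's inequality give
\[
\Pr\{\sigma>s+\delta\mid\F_{\tau_s}\}\le4k^{-2}\delta^{-1}(\cosh y)^{2-k}\Lambda_{\tau_s}^k .
\]
Thus~\eqref{small} holds as soon as $4k^{-2}(\cosh y)^{2-k}\eta^k\le\delta^2$.
\end{proof}

\end{document}
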